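\documentclass[a4paper,11pt,oneside,reqno]{amsart}
\usepackage[width=15cm,height=24cm]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pro}{\mathbb{P}}
\newcommand{\indi}{\boldsymbol 1}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Crt}{Crt}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{Complexity of spherical spin glasses from the $2$-spin model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We give a short proof of the theorems of Auffinger, Ben Arous and \v Cern\'y
  on the mean number of critical points of given index and energy in the
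  spherical $p$-spin model. Their exact identity follows by comparing the
  Kac--Rice formula for general $p$ with the same formula for $p=2$. The case
  $p=2$ also gives a recursion for the number of outliers of the GOE, from
  which the complexity of every fixed index follows by induction. The proof
  uses neither the joint density of the eigenvalues, nor Selberg's integral,
  nor any previously known large deviation principle.
\end{abstract}
\maketitle

\section{Introduction}

How much random matrix theory is needed to count the critical points of a
spherical spin glass? Does one need the explicit law of the eigenvalues to count
the saddles with $k$ unstable directions? We show that Wigner's theorem and
Gaussian concentration are enough.

Auffinger, Ben Arous and \v Cern\'y \cite{ABC13} expressed the mean number of
critical points of index $k$ of the $p$-spin Hamiltonian through the $(k+1)$-th
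smallest eigenvalue of the Gaussian Orthogonal Ensemble (GOE). From this they
found its exponential growth rate, the complexity. Their proof of the identity
absorbs the Kac--Rice determinant into the joint density of the eigenvalues and
evaluates the constants by Selberg's integral. For the asymptotics they extend
the large deviation principle (LDP) for the extreme eigenvalue \cite{BDG01} to
the $k$-th one. This step uses the joint density again, together with the LDP
for the spectral measure \cite{BG97}.

We prove both results in full from two observations. First, the Kac--Rice
integrals for different values of $p$ differ only by an explicit factor and a
Gaussian weight. For $p=2$ the critical points are eigenvectors, so comparison
with $p=2$ gives the identity. Second, let $\nu_N$ be the number of eigenvalues
of an $N\times N$ GOE matrix below a threshold. The formula for $p=2$ says that
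\begin{equation}\label{e:idea}
  \E\big[\nu_N\indi\{\nu_N\ge k+1\}\big]
  =\kappa_N\,\E\big[W_{N-1}\indi\{\nu_{N-1}\ge k\}\big].
\end{equation}
Here $W_{N-1}$ is the integral, up to the threshold, of the absolute value of
the characteristic polynomial against a Gaussian weight. On the exponential
scale $W_{N-1}$ is deterministic, even conditionally on an exponentially rare
event. Hence every additional outlier costs the same factor. The upper and lower
bounds come out together, no eigenvalue has to be kept away from the singularity
of the logarithm, and $\kappa_N$ never has to be computed explicitly.

Several ingredients come from earlier work. The relation between the mean
absolute determinant and the GOE of the next size is due to Fyodorov
\cite{Fyo04}. The case $p=2$ serves as a consistency check in
\cite[Remark~2.3]{ABC13} and in \cite{DH16}. Closest to our first observation
is Nicolaescu \cite{Nic24}, who applies the Kac--Rice formula to the GOE
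quadratic form and combines it with the joint density to evaluate Mehta's
integral. Our derivation of the Kac--Rice formula is the usual double counting
argument, used for Gaussian tensors in \cite{DH16}. Computing the cost of an
outlier from the logarithmic potential of the bulk is the idea of \cite{BDG01}.
Estimating a determinant by a regularized logarithm and concentration
\cite{GZ00} is the method of \cite{BBM22}. That method gives the total
complexity without the joint density. Below the threshold energy, however, a
positive index is itself an exponentially rare event, which needs a separate
estimate. The treatments of this event that we know
\cite{ABC13,AB13,AG20,BGM12} all rest on the joint density. What is new here,
to our knowledge, is the use of $p=2$ in place of that density, and the
induction \eqref{e:idea}.

Section~\ref{s:results} states the results. Section~\ref{s:exact} proves the
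identity, and Section~\ref{s:log} deduces the complexity from a tail estimate
for the GOE. That estimate is proved from \eqref{e:idea} in
Appendix~\ref{a:tails}. We quote only the area formula and the four textbook
facts listed at the start of the appendix.

\section{Notation and main results}\label{s:results}

Fix an integer $p\ge2$. On the sphere of radius $\sqrt N$ in $\R^N$, let
\[
  H_{N,p}(\sigma)=N^{-(p-1)/2}\sum_{i_1,\dots,i_p=1}^N
  J_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p},
\]
with independent standard Gaussian coefficients. The index of a critical point
is the number of negative eigenvalues of its Hessian on the sphere. For a Borel
set $B\subset\R$, let $\Crt_{N,k}(B)$ be the number of critical points of index
$k$ at which $H_{N,p}/N\in B$, and let $\Crt_N(B)=\sum_{k=0}^{N-1}\Crt_{N,k}(B)$.
For $B=(-\infty,u)$ we write $\Crt_{N,k}(u)$ and $\Crt_N(u)$.

Let $M^N$ be an $N\times N$ GOE matrix: it is symmetric, and its entries
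$M_{ij}$, $i\le j$, are independent centered Gaussians of variance
$(1+\delta_{ij})/(2N)$. Its eigenvalues are $\lambda_0\le\dots\le\lambda_{N-1}$
and its spectral measure is $L_N=N^{-1}\sum_i\delta_{\lambda_i}$. We put
$G^N=\sqrt N M^N$ and
\[
  a=\frac{p-2}{2p},\qquad s=\sqrt{\frac p{2(p-1)}},\qquad
  E_\infty=\frac{\sqrt2}{s}=2\sqrt{\frac{p-1}p}.
\]

We begin with the exact identity, Theorem~2.1 of \cite{ABC13}. Its sum over $k$
is their Theorem~2.2.

\begin{theorem}\label{t:exact}
  For all $N\ge1$, $p\ge2$, $0\le k\le N-1$ and all Borel sets $B\subset\R$,
  \begin{equation}\label{e:exact}
    \E\Crt_{N,k}(B)=2\sqrt{\frac2p}\,(p-1)^{N/2}\,
    \E\Big[e^{-Na\lambda_k^2}\,\indi\{\lambda_k\in sB\}\Big].
  \end{equation}
\end{theorem}

To describe the asymptotics, set
$I_1(u)=2E_\infty^{-2}\int_u^{-E_\infty}(z^2-E_\infty^2)^{1/2}\,\dd z$ for
$u\le-E_\infty$, and
\begin{align*}
  \Theta_{k,p}(u)&=\frac12\log(p-1)-
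  \begin{cases}
    \frac{p-2}{4(p-1)}u^2+(k+1)I_1(u),& u\le-E_\infty,\\[2pt]
    \frac{p-2}{p},& u\ge-E_\infty,
  \end{cases}\\
  \Theta_{p}(u)&=\frac12\log(p-1)-
  \begin{cases}
    \frac{p-2}{4(p-1)}u^2+I_1(u),& u\le-E_\infty,\\[2pt]
    \frac{p-2}{4(p-1)}u^2,& -E_\infty\le u\le0,\\[2pt]
    0,& u\ge0.
  \end{cases}
\end{align*}
The next two statements are Theorems~2.5 and~2.8 of \cite{ABC13}.

\begin{theorem}\label{t:index}
  For all fixed $p\ge2$, $k\ge0$ and $u\in\R$,
  \[
    \lim_{N\to\infty}\frac1N\log\E\Crt_{N,k}(u)=\Theta_{k,p}(u).
  \]
\end{theorem}

\begin{theorem}\label{t:total}
  For all fixed $p\ge2$ and $u\in\R$,
  \[
    \lim_{N\to\infty}\frac1N\log\E\Crt_{N}(u)=\Theta_{p}(u).
  \]
\end{theorem}

The layered structure of the low critical values
\cite[Theorems~2.14 and~2.15]{ABC13} follows from the same estimates.

\begin{corollary}\label{c:layers}
  Fix $p\ge2$ and $k\ge0$.
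  \begin{itemize}
    \item[(a)] If $u>-E_\infty$, there is $c>0$ such that, for large $N$, a
    critical point of index $k$ exists above the level $Nu$ with probability at
    most $e^{-cN^2}$.
    \item[(b)] If $u\le-E_\infty$, a critical point of index at least $k$
    exists below the level $Nu$ with probability at most
    $e^{N\Theta_{k,p}(u)+o(N)}$.
  \end{itemize}
\end{corollary}

\begin{remark}
  The paper \cite{ABC13} also contains applications and refinements that we do
  not revisit: the upper bound on the ground state energy through the Parisi
  formula, the TAP complexity, and the subexponential prefactors.
\end{remark}

\section{Proof of the exact identity}\label{s:exact}

Put $n=N-1$. Let $S$ be the unit sphere of $\R^N$, with area $|S|$ and north
pole $e$, and let $\nabla$, $\nabla^2$ be the gradient and Hessian on $S$. We
work with
\[
  f(\sigma)=N^{-1/2}H_{N,p}(\sqrt N\sigma)
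  =\sum J_{i_1\dots i_p}\,\sigma_{i_1}\cdots\sigma_{i_p}.
\]
Its covariance is $\langle\sigma,\sigma'\rangle^p$, so its law is invariant
under rotations. Define a number $y(\sigma)$ and a symmetric operator
$X(\sigma)$ on $T_\sigma S$ by
\[
  y(\sigma)=sf(\sigma),\qquad
  \nabla^2f(\sigma)=\sqrt{2p(p-1)}\,\big(X(\sigma)-y(\sigma)\big).
\]
The first two lemmas are well known (see \cite{ABC13,DH16,MS22}). We prove them
to keep the argument self-contained.

\begin{lemma}\label{l:jet}
  The variables $y(e)$, $\nabla f(e)$ and $X(e)$ are independent. Their laws are
  $\mathcal N(0,s^2)$, $\mathcal N(0,p\,\mathrm{Id})$ and the law of $G^n$.
\end{lemma}

\begin{proof}
  Write $\sigma=(x,t)\in\R^n\times\R$ and sort the terms of $f$ by their degree
  $j$ in $x$. Different degrees involve disjoint sets of coefficients $J$, and
  the part of degree $j$ has covariance
  $\binom pj\langle x,x'\rangle^j(tt')^{p-j}$. Hence
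  \[
    f(x,t)=\xi\,t^p+\sqrt p\,\langle g,x\rangle\,t^{p-1}
    +\sqrt{p(p-1)/2}\,\langle Gx,x\rangle\,t^{p-2}+O(|x|^3),
  \]
  where $\xi$, $g$, $G$ are independent, $\xi$ and $g$ are standard Gaussian,
  and $G$ has the law of $G^n$. Substituting $t=1-|x|^2/2+O(|x|^4)$ gives
  $f(e)=\xi$, $\nabla f(e)=\sqrt p\,g$ and
  $\nabla^2f(e)=\sqrt{2p(p-1)}\,G-p\xi=\sqrt{2p(p-1)}\,(G-s\xi)$.
\end{proof}

By a \emph{test function} we mean a Borel function $\varphi(y,X)\ge0$ of a real
number $y$ and a symmetric $n\times n$ matrix $X$, invariant under orthogonal
conjugation of $X$. For such a function let
\[
  K(\varphi)=\int_\R e^{-y^2/2}\,
  \E\big[\,|\det(G^n-y)|\,\varphi(y,G^n)\big]\,\dd y ,
\]
where an empty determinant equals $1$. Note that $K$ does not depend on $p$.

\begin{lemma}[Kac--Rice formula]\label{l:KR}
  There is a constant $c_N>0$, independent of $p$, such that for every test
  function $\varphi$,
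  \begin{equation}\label{e:KR}
    \E\sum_{\sigma:\nabla f(\sigma)=0}\varphi\big(y(\sigma),X(\sigma)\big)
    =c_N\sqrt{\frac2p}\,(p-1)^{N/2}\,K\big(e^{-ay^2}\varphi\big).
  \end{equation}
\end{lemma}

\begin{proof}
  We claim that the left-hand side equals
  \begin{equation}\label{e:KR0}
    |S|\,(2\pi p)^{-n/2}\,
    \E\big[\,|\det\nabla^2f(e)|\,\varphi(y(e),X(e))\,\big|\,\nabla f(e)=0\big].
  \end{equation}
  By Lemma~\ref{l:jet} and the relation $1/(2s^2)=a+1/2$, this is
  \eqref{e:KR} with $c_N=|S|\,\pi^{-n/2}(2\pi)^{-1/2}$.

  The claim is trivial for $N=1$. For $N\ge2$ we use the area formula
  \cite[3.2.5]{Fed69}: if $\Psi$ is a smooth map from a Riemannian manifold to a
  Euclidean space of the same dimension and $w\ge0$ is Borel, then
  $\int\sum_{z:\Psi(z)=P}w(z)\,\dd P=\int w\,|\mathrm{Jac}\,\Psi|$.

  Let $V$ be the space of homogeneous polynomials of degree $p$, with the scalar
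  product that makes $f$ a standard Gaussian vector. Rotations act on $V$ by
  isometries. Let $V_\sigma=\{P\in V:\nabla P(\sigma)=0\}$. By
  Lemma~\ref{l:jet}, the map $P\mapsto p^{-1/2}\nabla P(\sigma)$ identifies
  $V_\sigma^\perp$ isometrically with $T_\sigma S$. Choose rotations $R_\sigma$
  with $R_\sigma e=\sigma$, depending smoothly on $\sigma\ne-e$, and define
  \[
    \Psi:(S\setminus\{-e\})\times V_e\to V,\qquad
    \Psi(\sigma,F)=F\circ R_\sigma^{-1}.
  \]
  The preimages of $P$ correspond bijectively to its critical points other
  than $-e$, and $-e$ is almost surely not critical for $f$.

  In the variable $F$, the map $\Psi$ is an isometry onto $V_\sigma$. If instead
  $\sigma$ moves with velocity $v$, then $P=\Psi(\sigma,F)$ moves with a
  velocity $\dot P$, and differentiating $\nabla P(\sigma)=0$ gives
  $\nabla\dot P(\sigma)=-\nabla^2P(\sigma)v$. So $\dd\Psi$ is block triangular
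  and $|\mathrm{Jac}\,\Psi|=p^{-n/2}|\det\nabla^2F(e)|$. Finally, the standard
  Gaussian density of $V$ at $P$ is $(2\pi)^{-n/2}$ times that of $V_e$ at $F$.
  The area formula now gives \eqref{e:KR0}.
\end{proof}

For $p=2$ the left-hand side of \eqref{e:KR} can be read off directly.

\begin{lemma}\label{l:two}
  Let $\mu_i=\sqrt N\lambda_i$ be the eigenvalues of $G^N$. For every test
  function $\varphi$,
  \begin{equation}\label{e:two}
    2\,\E\sum_{i=0}^{N-1}\varphi\big(\mu_i,\diag(\mu_j)_{j\ne i}\big)
    =c_N\,K(\varphi).
  \end{equation}
\end{lemma}

\begin{proof}
  Take $p=2$ in Lemma~\ref{l:KR}. Then $a=0$, $s=1$ and
  $f(\sigma)=\langle G^N\sigma,\sigma\rangle$ with $G^N=(J+J^T)/2$. The
  eigenvalues are almost surely simple, since the discriminant is a nonzero
  polynomial in the entries. The critical points are the $2N$ unit eigenvectors.
  At the two belonging to $\mu_i$ we have $y=\mu_i$ and, in the basis of the
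  other eigenvectors, $\nabla^2f=2\diag(\mu_j-\mu_i)_{j\ne i}$. That is,
  $X=\diag(\mu_j)_{j\ne i}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:exact}]
  Let $\varphi(y,X)$ be the indicator that $y\in s\sqrt NB$ and that $X$ has
  exactly $k$ eigenvalues below $y$. The left-hand side of \eqref{e:KR} is then
  $\E\Crt_{N,k}(B)$. Apply \eqref{e:two} to $e^{-ay^2}\varphi$. Only the term
  $i=k$ survives, so
  \[
    c_NK\big(e^{-ay^2}\varphi\big)
    =2\,\E\big[e^{-Na\lambda_k^2}\,\indi\{\lambda_k\in sB\}\big].
  \]
  Substituting this in \eqref{e:KR} gives \eqref{e:exact}.
\end{proof}

\section{Exponential growth of the mean number of critical points}\label{s:log}

Let
\begin{equation}\label{e:I}
  I(x)=\int_0^{|x|}\sqrt{(v^2-2)_+}\,\dd v .
\end{equation}
This function is continuous and even. It vanishes on $[-\sqrt2,\sqrt2]$ and is
strictly decreasing on $(-\infty,-\sqrt2]$. Theorem~\ref{t:tails}, proved in the
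appendix from Lemma~\ref{l:two}, gives for each fixed $k$ and large $N$
\begin{align}
  \Pro[\lambda_k<x]&=e^{-N(k+1)I(x)+o(N)}&&\text{if }x\le0,\label{e:left}\\
  \Pro[\lambda_k\ge x]&\le e^{-cN^2},\quad c=c(x)>0,&&\text{if }x>-\sqrt2.
  \label{e:right}
\end{align}
By Theorem~\ref{t:exact} it remains to estimate, at $t=su$,
\[
  Z_k(t)=\E\big[e^{-Na\lambda_k^2}\,\indi\{\lambda_k<t\}\big]
  \qquad\text{and}\qquad Z(t)=\sum_{k=0}^{N-1}Z_k(t).
\]
Note that $a\ge0$ and $at^2=\frac{p-2}{4(p-1)}u^2$. Moreover $t\le-\sqrt2$
exactly when $u\le-E_\infty$, and in that case $I(t)=I_1(u)$.

\subsection{Proof of Theorem~\ref{t:index}}
For $t\le-\sqrt2$ and $\delta>0$,
\[
  e^{-Na(t-\delta)^2}\big(\Pro[\lambda_k<t]-\Pro[\lambda_k<t-\delta]\big)
  \le Z_k(t)\le e^{-Nat^2}\,\Pro[\lambda_k<t].
\]
Since $I(t-\delta)>I(t)$, the subtracted term is negligible by \eqref{e:left}.
Letting $N\to\infty$ and then $\delta\to0$, we get
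$N^{-1}\log Z_k(t)\to-at^2-(k+1)I(t)$.

For $t>-\sqrt2$ and $0<\delta<1$,
\[
  Z_k(-\sqrt2)\le Z_k(t)\le
  e^{-Na(\sqrt2-\delta)^2}+\Pro[\lambda_k\ge-\sqrt2+\delta].
\]
By the first case and \eqref{e:right}, $N^{-1}\log Z_k(t)\to-2a=-(p-2)/p$.
\qed

\subsection{Proof of Theorem~\ref{t:total}}
For $t\le0$, \eqref{e:left} gives
\[
  Z(t)\le Ne^{-Nat^2}\,\Pro[\lambda_0<t]=e^{-N(at^2+I(t))+o(N)}.
\]
If $t\le-\sqrt2$, the matching lower bound is $Z(t)\ge Z_0(t)$. If
$-\sqrt2<t\le0$, it follows from
$Z(t)\ge e^{-Na(t-\delta)^2}\,\E L_N((t-\delta,t))$, because the last factor
has a positive limit for each $\delta>0$ by Wigner's theorem. Finally, for $t>0$
we have $Z(0)\le Z(t)\le N$.
\qed

\subsection{Proof of Corollary~\ref{c:layers}}
Apply Markov's inequality and Theorem~\ref{t:exact}. In (a) the probability is
at most $2(p-1)^{N/2}\Pro[\lambda_k\ge t]$, and we use \eqref{e:right}. In (b)
we use $\sum_{j\ge k}Z_j(t)\le Ne^{-Nat^2}\Pro[\lambda_k<t]$ and \eqref{e:left}.
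\qed

\appendix
\section{Large deviations for the number of outliers of the GOE}\label{a:tails}

Let $\nu_N(x)$ be the number of eigenvalues of $M^N$ in $(-\infty,x)$, so that
$\{\lambda_k<x\}=\{\nu_N(x)\ge k+1\}$.

\begin{theorem}\label{t:tails}
  Fix $k\ge0$.
  \begin{itemize}
    \item[(a)] If $x_N\to x\le0$, then
    $\Pro[\nu_N(x_N)\ge k]=e^{-NkI(x)+o(N)}$.
    \item[(b)] If $x>-\sqrt2$, there is $c>0$ such that
    $\Pro[\lambda_k\ge x]\le e^{-cN^2}$ for large $N$.
  \end{itemize}
\end{theorem}

We use four standard facts, all found in \cite[Chapter~2]{AGZ10}.
\begin{itemize}
  \item[(i)] \emph{Wigner's theorem.} $L_n$ converges weakly in probability to
  $\rho(\dd t)=\pi^{-1}\sqrt{(2-t^2)_+}\,\dd t$.
  \item[(ii)] \emph{Hoffman--Wielandt inequality.} The ordered eigenvalues of
  symmetric matrices $M$, $M'$ satisfy
  $\sum_i(\lambda_i-\lambda_i')^2\le\Tr(M-M')^2$.
  \item[(iii)] \emph{Gaussian concentration.} If $Y$ is a $1$-Lipschitz function
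  of a standard Gaussian vector, then $\E e^{\theta(Y-\E Y)}\le e^{\theta^2/2}$
  for all real $\theta$.
  \item[(iv)] \emph{Stieltjes transform.} In the upper half-plane,
  $\int(z-t)^{-1}\rho(\dd t)=z-\sqrt{z^2-2}$, where $\sqrt{z^2-2}\sim z$ at
  infinity.
\end{itemize}
Let $U(y)=\int\log|y-t|\,\rho(\dd t)$. Integrate (iv) from $i\eta$ to $y+i\eta$,
take real parts and let $\eta\downarrow0$. This gives
\begin{equation}\label{e:U}
  U(y)-y^2/2=U(0)-I(y),\qquad y\in\R.
\end{equation}

All error terms will be controlled by the Wasserstein distance
\[
  D_n=\sup\Big\{\Big|\int h\,\dd L_n-\int h\,\dd\rho\Big|:
  h\text{ is $1$-Lipschitz}\Big\}.
\]

\begin{lemma}\label{l:D}
  Fix $\varepsilon,\theta,C>0$. For large $n$,
  $\Pro[D_n\ge\varepsilon]\le e^{-\varepsilon^2n^2/8}$. Moreover, if $A_n$ are
  events with $\Pro[A_n]\ge e^{-Cn}$ for large $n$, then
  $\E[e^{\pm\theta nD_n}\mid A_n]=e^{o(n)}$.
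\end{lemma}

\begin{proof}
  Integration by parts gives $D_n\le\int|(L_n-\rho)((-\infty,t])|\,\dd t$. The
  mean of the integrand tends to $0$ by (i). It is at most $\min(1,2/t^2)$,
  since $\E\int t^2\,\dd L_n=(n+1)/(2n)\le1$. Hence $\E D_n\to0$.

  The matrix $G^n$ is a standard Gaussian vector for the norm $(\Tr G^2)^{1/2}$.
  By (ii) and Cauchy--Schwarz, $nD_n$ is a $1$-Lipschitz function of $G^n$. The
  first claim follows from (iii) and Markov's inequality. For the second,
  Jensen's inequality with exponent $m=\sqrt n$ and (iii) give
  \[
    1\le\E[e^{\theta nD_n}\mid A_n]
    \le\big(e^{Cn}\,\E e^{m\theta nD_n}\big)^{1/m}
    \le\exp\Big(\frac{Cn}m+\theta n\,\E D_n+\frac{m\theta^2}2\Big)=e^{o(n)}.
  \]
  Finally,
  $1\ge\E[e^{-\theta nD_n}\mid A_n]\ge1/\E[e^{\theta nD_n}\mid A_n]$.
\end{proof}

We now estimate the integral in \eqref{e:idea}, namely
\[
  W_n(x)=\int_{-\infty}^xe^{-ny^2/2}\,|\det(M^n-y)|\,\dd y .
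\]

\begin{lemma}\label{l:W}
  If $x_n\to x\le0$ and the events $A_n$ are as in Lemma~\ref{l:D}, then
  \[
    \E[W_n(x_n)\mid A_n]=e^{n(U(0)-I(x))+o(n)}.
  \]
\end{lemma}

\begin{proof}
  Put $\Delta(y)=\int\log|y-t|\,(L_n-\rho)(\dd t)$. By \eqref{e:U},
  \begin{equation}\label{e:W}
    e^{-nU(0)}\,W_n(x_n)=\int_{-\infty}^{x_n}e^{n(\Delta(y)-I(y))}\,\dd y .
  \end{equation}
  Fix $\delta>0$ and write $\log|t|=\frac12\log(t^2+\delta^4)-r(t)$. The first
  term is $\delta^{-2}$-Lipschitz, and $r\ge0$ has integral $\pi\delta^2$. Since
  the density of $\rho$ is at most $2/\pi$, we obtain for all $y$
  \begin{equation}\label{e:Delta}
    -\delta^{-2}D_n-(r*L_n)(y)\le\Delta(y)\le\delta^{-2}D_n+2\delta^2 .
  \end{equation}

  The right inequality bounds \eqref{e:W} from above by
  \[
    \exp\big\{n\big(\delta^{-2}D_n+2\delta^2-I(x)+o(1)\big)\big\},
  \]
  because $e^{-I}$ is integrable and $\inf_{y\le x_n}I(y)\to I(x)$. For a lower
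  bound, restrict the integral to $[x_n-\delta,x_n]$ and apply Jensen's
  inequality. On this interval the average of $r*L_n$ is at most $\pi\delta$,
  and $I\le I(x-\delta)+o(1)$. So the left inequality in \eqref{e:Delta} bounds
  \eqref{e:W} from below by
  \[
    \delta\exp\big\{-n\big(\delta^{-2}D_n+\pi\delta+I(x-\delta)+o(1)\big)\big\}.
  \]
  In both bounds the $o(1)$ is deterministic. Take expectations given $A_n$,
  apply Lemma~\ref{l:D} with $\theta=\delta^{-2}$, and let $\delta\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:tails}]
  (a) Let $n=N-1\ge1$ and $x_n'=x_N\sqrt{N/n}$, so that $x_n'\to x$. In
  \eqref{e:two}, let $\varphi(y,X)$ be the indicator that $y$ and at least $k$
  eigenvalues of $X$ lie below $\sqrt Nx_N$. The sum over $i$ equals
  $\nu_N(x_N)$ if $\nu_N(x_N)\ge k+1$, and vanishes otherwise. Rescaling $y$ by
  $\sqrt n$ in $K(\varphi)$, we obtain
  \begin{equation}\label{e:rec}
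    \E\big[\nu_N(x_N)\,\indi\{\nu_N(x_N)\ge k+1\}\big]
    =\kappa_N\,\E\big[W_n(x_n')\,\indi\{\nu_n(x_n')\ge k\}\big],
  \end{equation}
  where $\kappa_N=c_Nn^{N/2}/2$ depends only on $N$.

  For $k=0$ and $x_N=0$, the left-hand side is $N/2$ by symmetry. Hence
  Lemma~\ref{l:W}, with $A_n$ the sure event, shows that
  $\kappa_N=e^{-nU(0)+o(n)}$.

  Statement (a) is trivial for $k=0$. Assume that it holds for some $k$ and all
  admissible sequences. Then $A_n=\{\nu_n(x_n')\ge k\}$ has probability
  $e^{-nkI(x)+o(n)}$, so Lemma~\ref{l:W} applies, and the right-hand side of
  \eqref{e:rec} equals
  \[
    \kappa_N\,\E[W_n(x_n')\mid A_n]\,\Pro[A_n]=e^{-n(k+1)I(x)+o(n)}.
  \]
  The left-hand side lies between $\Pro[\nu_N(x_N)\ge k+1]$ and $N$ times this
  probability. This proves (a) for $k+1$.

  (b) The function $h(t)=\min\{(x-t)_+,1\}$ is $1$-Lipschitz, and
  $\int h\,\dd\rho>0$. If $\lambda_k\ge x$, then $\int h\,\dd L_N\le k/N$, so
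  $D_N\ge\frac12\int h\,\dd\rho$ for large $N$. Lemma~\ref{l:D} concludes the
  proof.
\end{proof}

\end{document}
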